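\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\abf}{\mathbf{a}}
\newcommand{\bbf}{\mathbf{b}}
\newcommand{\fbf}{\mathbf{f}}
\newcommand{\obf}{\mathbf{o}}
\newcommand{\pbf}{\mathbf{p}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\wbf}{\mathbf{w}}
\newcommand{\zbf}{\mathbf{z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
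\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\BN}{\mathrm{BN}}
\newcommand{\Mov}{\mathrm{Mov}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\hilb}{S^{[n]}}

\title[Beauville-Mukai systems in arbitrary rank and genus]{Birational geometry of Beauville-Mukai systems in arbitrary rank and genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the chain of flops joining the Beauville-Mukai system of any rank $m$, on a K3 surface of Picard rank one and any genus $g$, to a Hilbert scheme of points. We find the exact number of birational models and all irreducible components of the exceptional loci. These components are all strict transforms of Brill-Noether loci at the ends of the chain if and only if $m\leq 6$ when $g=2$, and if and only if $m<4g$ when $g\geq3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

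Let $S$ be a K3 surface with $\Pic(S)=\Z[H]$ and $H^2=2d=2g-2$. The moduli space $M:=M(0,m,-1)$ of stable sheaves supported on curves in $|mH|$ is a hyperk\"ahler manifold with a Lagrangian fibration~\cite{Muk84,Bea91}, called the Beauville-Mukai system of rank $m$. Put $n=dm^2+1$. A general subscheme $\xi$ of length $n$ lies on a single curve $C\in|mH|$, and $\xi\mapsto\Ocal_C(mH-\xi)$ defines a birational map
$$\hilb\dashrightarrow M.$$
One would like to factor this map into flops, and to see the flopped loci inside $\hilb$ and $M$.

For $m=1$ there is one flop, along a Brill-Noether locus~\cite{Muk84,Mar01,BM14a,Bay18}. In genus two, Hellmann~\cite{Hel20} treated $m=2$, and Qin and Sawon treated $m=3$.

\begin{thm}\cite[Theorem 1.2]{QS22a}\label{QS}
For $d=1$ and $m=3$ there are eleven birational models of $M$, forming a chain of flops from $S^{[10]}$ to $M$. The exceptional loci are strict transforms of components of Brill-Noether loci in $S^{[10]}$ or in $M$.
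\end{thm}

In~\cite{QS22b} they listed the walls of rank one for all $d$ and $m$, gave an algorithm for all walls when $m=2$, and described the whole chain when $m=2$ and $d\leq6$. Other Hilbert schemes with rational Lagrangian fibrations are studied in~\cite{QS22c}, and a related chain starting from $M(0,1,1-g)$ appears in~\cite{FMOS}.

In this paper we treat all $d$ and $m$. Given a positive integer $t$, we always write
$$t=ms+c\qquad\mbox{with}\qquad 0\leq c<m,$$
and we consider the finite set
$$\Rcal:=\{(r,t)\in\Z_{>0}^2\;|\;rs\leq dc^2+1\mbox{ and }r(s+1)\leq d(m-c)^2+1\}.$$
The \emph{rank} of $(r,t)$ is $\min(r,s+1)$. A numerical condition (Definition~\ref{essential}) singles out the \emph{essential} pairs in $\Rcal$. Set
$$m_0:=7\quad\mbox{if }g=2,\qquad\qquad m_0:=4g\quad\mbox{if }g\geq3.$$

\begin{thm}\label{intro}
Let $d,m\geq1$.
\begin{enumerate}
\item The number of birational models of $M$ is
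$$N(d,m)=1+\#\{(r,t)\in\Rcal\;|\;\gcd(r,t)=1\}.$$
They form a chain of flops from $\hilb$ to $M$, ordered by the slope $t/r$.
\item The irreducible components of the exceptional locus of a flop correspond to the essential pairs of its slope. The component of $(r,t)$ has codimension
$$k_{r,t}=2dc(m-c)+r(2s+1)-1,$$
and it is generically a $\Pbb^{k_{r,t}}$-bundle over a product of two moduli spaces.
\item If $m<m_0$, then every component is the strict transform of a component of a Brill-Noether locus in $\hilb$ or in $M$. For arbitrary $m$, this holds for every component of rank at most $2g-2$.
\item If $m\geq m_0$, then some component of rank $2g-1$ is not the strict transform of any subvariety of $\hilb$ or of $M$.
\end{enumerate}
\end{thm}

Theorem~\ref{main} is a more precise version. Thus the description in Theorem~\ref{QS} extends exactly to the range $m<m_0$, and both bounds in (3) are sharp. In genus two the first failure occurs for $S^{[50]}$. For $m\geq m_0$ we do not classify all components for which the description fails, but we prove that their proportion is $O(1/\log m)$ for fixed $g$.

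We use the wall-crossing theory of Bayer and Macr\`i~\cite{BM14a,BM14b}, and we follow Hellmann and Qin-Sawon in working from both ends of the chain. Part (1) is a lattice computation. For part (2) we show, using semismallness, that the general object of a component has exactly two stable factors. This refines~\cite[Section 14]{BM14b} in our setting; Hassett and Tschinkel~\cite[Section 4]{HT15} asked for a correspondence of this kind.

The main work lies in (3) and (4). On a wall of higher rank, even the general stable factor need not be a sheaf. We follow it through all of its own totally semistable walls, in one direction to decide whether it is a sheaf, and in the other to decide whether it is globally generated. The second technique was used for Gieseker stable sheaves by Coskun, Nuer, and Yoshioka~\cite{CNY}; see also~\cite{Liu22}. We need a version for Bridgeland stable objects, with bounds that are exact at the first counterexample.

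Section~2 collects the preliminaries. In Section~3 we study general stable objects and construct sheaves in the Brill-Noether loci. Section~4 lists the walls and the components, and proves the main theorem. Section~5 contains a counting lemma and some examples.

\subsection*{Notation and convention}
We work over $\C$. A \emph{birational model} is a projective hyperk\"ahler manifold birational to $M$. Mukai vectors are written $\pbf=(\rho,\gamma,\tau)$, where $c_1=\gamma H$, so that
$$(\pbf,\pbf')=2d\gamma\gamma'-\rho\tau'-\tau\rho'\qquad\mbox{and}\qquad\chi(\pbf)=\rho+\tau.$$
A class is \emph{spherical} if $\pbf^2=-2$, that is, $\rho\tau=d\gamma^2+1$. We put $\obf=\vbf(\Ocal_S)=(1,0,1)$. Duals and tensor products are derived, and $P(z)$ is the ordinary fibre of a sheaf $P$ at $z\in S$.

The spherical twist by $\Ocal_S$ is denoted by $T$; it acts by $T_*(\rho,\gamma,\tau)=(-\tau,\gamma,-\rho)$. We identify $\hilb$ with $M(\vbf_H)$ by $\xi\mapsto\Ical_\xi(m)$, where $\vbf_H=(1,m,0)$. We put $\vbf_M=T_*\vbf_H=(0,m,-1)$. The birational map above is induced by $T$.

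\section{Preliminaries}

\subsection{Stability conditions on K3 surfaces}
Write $\sigma(x,u)$ for Bridgeland's pair $\sigma_{xH,yH}$, where $u=d(x^2+y^2)$. Its heart $\Acal_x$ is the tilt of $\mathrm{Coh}(S)$ at $\gamma/\rho=x$. Phases are ordered by the slope $(\tau-u\rho)/(\gamma-x\rho)$, and the kernel of the central charge is spanned by $(1,x,u)$. In these coordinates walls are straight lines.

By~\cite[Lemma 6.2 and Section 11]{Bri08}, $\sigma(x,u)$ is a stability condition unless some spherical class with $\rho>0$ has $x=\gamma/\rho$ and $u\leq\tau/\rho$. If $\gamma\neq0$, then $\tau/\rho=dx^2+\rho^{-2}\leq(d+1)x^2$. So we get stability conditions on the half line $x=0$, $u>1$, and on the convex sets
$$U^\pm:=\{(x,u)\;|\;\pm x>0\mbox{ and }u>(d+1)x^2\}.$$
An object $E$ is $\sigma(x,u)$-stable if and only if $E^\vee[1]$ is $\sigma(-x,u)$-stable~\cite[Proposition 2.11]{BM14b}.

\begin{lem}\label{twist}
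Let $(x,u)\in U^+$. Then $\Ocal_S[1]$ and all $\Ical_z^\vee[1]$, $z\in S$, are $\sigma(x,u)$-stable. Up to the action of $\widetilde{\mathrm{GL}}_2^+(\R)$, the twist $T$ takes $\sigma(x,u)$ to $\sigma(-x/u,1/u)$.
\end{lem}
\begin{proof}
The stability of these objects is constant along the segments in $U^+$ issuing from $(0,1)$ and from $(0,0)$, respectively. So we may assume that $1/x$ is an integer. The objects are stable for large $u$, by duality. They have no walls on this vertical line, because $\gamma-x\rho=x$ is the least possible positive value.

For the last claim we argue as in~\cite[Section 4]{QS22a}. Since $T(\Ical_z^\vee[1])\cong\Ocal_z$, the image of $\sigma(x,u)$ is geometric~\cite[Section 10]{Bri08}. The kernel of its central charge is spanned by $T_*(1,x,u)=(-u,x,-1)$.
\end{proof}

Let $\pbf$ satisfy $\gamma\geq1$ and $\pbf^2\geq-2$. For $u>0$ put
$$\nu_u(\pbf):=\frac{\tau-u\rho}{\gamma},\qquad \Hcal_u(\pbf):=\{(\rho',\gamma',\tau')\in\Z^3\;|\;\tau'-u\rho'=\nu_u(\pbf)\gamma'\}.$$
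The line through $(0,u)$ of slope $\nu_u(\pbf)$ meets $U^+$ in a segment. Along this segment $\Hcal_u(\pbf)$ is the lattice of classes whose central charge is aligned with that of $\pbf$, and the (semi)stability of objects with class in $\Hcal_u(\pbf)$ is constant. We call it \emph{$u$-(semi)stability}, always taking objects in the heart, and write $M_u(\pbf)$ and $M^{st}_u(\pbf)$ for the moduli spaces. If $\tau>0$, the definition also makes sense for $u=0$.

For $u>1$, $u$-stability is $\sigma(0,u)$-stability. If $\rho\geq0$ and $u\gg0$, it is Gieseker stability; see~\cite[Section 14]{Bri08} and~\cite{Bay18}. Walls are locally finite, and if $\tau>0$ they do not accumulate at $u=0$.

A $u$-stable object with class $(\rho',\gamma',\tau')\in\Hcal_u(\pbf)$ has $\gamma'-x\rho'>0$ for all small $x>0$. Hence for $u>0$
\begin{equation}\label{factor}
\mbox{either }\gamma'\geq1,\quad\mbox{or }u=1\mbox{ and the object is }\Ocal_S[1].
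\end{equation}

\subsection{Moduli spaces and totally semistable walls}
The stack of semistable objects of a given class and phase has a proper good moduli space, whose points are $S$-equivalence classes~\cite[Section 7]{AHH23}. We also use the following results.

\begin{thm}\cite[Theorem 1.3]{BM14a}, \cite[Theorems 2.15, 5.7 and Lemmas 2.16, 8.1]{BM14b}\label{BM}
Let $\sigma\in\mathrm{Stab}^\dagger(S)$ and let $\pbf\neq0$ satisfy $\pbf^2\geq-2$.
\begin{enumerate}
\item There are $\sigma$-semistable objects of class $\pbf$. For generic $\sigma$, the space $M_\sigma(\pbf)$ is irreducible and projective. For any $\sigma$, the space $M^{st}_\sigma(\pbf)$ is either empty, or smooth and irreducible of dimension $\pbf^2+2$. It is empty if $\pbf$ is isotropic and not primitive.
\item If $\pbf^2>0$ and $M^{st}_\sigma(\pbf)\neq\emptyset$, then $M^{st}_\sigma(j\pbf)\neq\emptyset$ for all $j\geq1$.
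\item Suppose $\pbf$ is primitive, $\pbf^2\geq0$, and $M^{st}_\sigma(\pbf)=\emptyset$. Then either the lattice of the wall contains an isotropic class having pairing $1$ with $\pbf$, or there is a $\sigma$-stable spherical object of the same phase having negative pairing with $\pbf$.
\end{enumerate}
\end{thm}

In particular, if $\tau>0$ or $u$ is bounded away from $0$, and $M^{st}_u(\pbf)\neq\emptyset$ for all $u$ in an interval, then the general object is stable throughout that interval. Recall also that non-isomorphic stable objects of the same phase have Mukai pairing equal to $\dim\Ext^1\geq0$.

\begin{prop}\label{exist}
Let $u>0$, $\gamma\geq1$, and $\pbf^2\geq-2$. Assume $\pbf$ is primitive if it is isotropic. Then $M^{st}_u(\pbf)=\emptyset$ if and only if there is a $u$-stable spherical object $W$ whose class $\wbf\in\Hcal_u(\pbf)$ satisfies $\wbf\neq\pbf$ and $(\pbf,\wbf)<0$. Such a $W$ is a stable factor of every $u$-semistable object of class $\pbf$.
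\end{prop}
\begin{proof}
The `if' part and the last claim follow from the preceding remark. Suppose $M^{st}_u(\pbf)=\emptyset$. If $\pbf^2=-2$, then some stable factor of a semistable object pairs negatively with $\pbf$, and this factor must be spherical.

If $\pbf^2\geq0$, then by Theorem~\ref{BM} it suffices to show that $\Hcal_u(\pbf)$ is not a unimodular hyperbolic plane. Otherwise its orthogonal complement is generated by a class $\zbf$ of square $2d$ and divisibility $2d$. Thus $\zbf=(2di,j,2dl)$ with $j^2-4dil=1$. As $\zbf$ is orthogonal to $(1,0,u)\in\Hcal_u(\pbf)_\R$, we have $l=-ui$. This forces $i=l=0$, contradicting $(\zbf,\pbf)=0$.
\end{proof}

The next lemma is the simplest case of the analysis in~\cite[Section 6]{BM14b}.

\begin{lem}\label{universal}
Let $W$ be a $u$-stable spherical object of class $\wbf\in\Hcal_u(\pbf)$, with $\wbf\neq\pbf$ and $k=-(\pbf,\wbf)>0$. Suppose there are $u$-stable objects of class $\pbf_1=\pbf-k\wbf$. Then the general objects of class $\pbf$ on the two sides of the wall are the universal extensions
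$$W^{\oplus k}\to P\to P_1\qquad\mbox{and}\qquad P_1\to P'\to W^{\oplus k},$$
where $P_1$ is a general $u$-stable object of class $\pbf_1$. In each case the subobject has the smaller phase.
\end{lem}
\begin{proof}
We have $\dim\Ext^1(P_1,W)=k$. The proper subobjects of $P$ and the proper quotients of $P'$ of the same phase are sums of copies of $W$. So $P$ and $P'$ are stable on the stated sides. Each determines $P_1$, and $\pbf_1^2=\pbf^2$, so they form dense subsets of the irreducible moduli spaces.
\end{proof}

\section{Brill-Noether loci in $\hilb$ and $M$}

\subsection{Reductions of Mukai vectors}
We write $\pbf=(\rho,\gamma,\tau)$, $\pbf_1=(\rho_1,\gamma_1,\tau_1)$, and $\wbf=(\rho_0,\gamma_0,\tau_0)$. We always assume $\gamma\geq1$ and $\pbf^2\geq-2$.

\begin{lem}\label{pairing}
\begin{enumerate}
\item Two spherical classes of positive rank have negative pairing.
\item Let $\wbf$ be spherical, $\gamma_0,\gamma_1\geq1$, and $\nu_u(\wbf)=\nu_u(\pbf_1)$ for some $u>0$. If $\rho_0\rho_1\leq0$, then $(\pbf_1,\wbf)>|\rho_1\tau_0|$. If $\tau_0\tau_1\leq0$, then $(\pbf_1,\wbf)>|\tau_1\rho_0|$.
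\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $\rho_0\tau_1+\rho_1\tau_0\geq2\sqrt{\rho_0\tau_0\rho_1\tau_1}>2d\gamma_0\gamma_1$.

(2) We may negate the outer entries of both vectors, or exchange them and invert $u$. So it suffices to treat the first claim with $\rho_0>0\geq\rho_1$. Then $\tau_1/\gamma_1\leq\nu_u(\wbf)<\tau_0/\gamma_0$. Hence $\tau_1\rho_0<\gamma_1(d\gamma_0^2+1)/\gamma_0\leq2d\gamma_0\gamma_1$, which is the claim.
\end{proof}

\begin{defn}
A \emph{reduction} of $\pbf$ at $u>0$ is an expression $\pbf=k\wbf+\pbf_1$ in which $\wbf$ is spherical with positive entries, $\nu_u(\wbf)=\nu_u(\pbf)$, $k=-(\pbf,\wbf)>0$, and $\gamma_1\geq1$.

We call $\pbf$ \emph{large} if
$$\rho\geq2d+1,\qquad\gamma\geq2d+2,\qquad\mbox{and}\qquad\rho\tau\geq d(2d+1)(2d+3),$$
and \emph{small} otherwise.
\end{defn}

In a reduction $\pbf_1$ is the reflection of $\pbf$ in $\wbf$. So $\pbf_1^2=\pbf^2$, the class $\pbf_1$ is primitive if $\pbf$ is, and
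\begin{equation}\label{k}
k=(\pbf_1,\wbf)=2d\gamma_0\gamma_1-\rho_1\tau_0-\tau_1\rho_0.
\end{equation}
If $\pbf^2\geq0$, the condition $\gamma_1\geq1$ is automatic. Indeed, the reflection preserves each half of the closed positive cone of $\Hcal_u(\pbf)_\R$, and the two halves are separated by the negative line $\gamma=0$, which is spanned by $(1,0,u)$.

\begin{lem}\label{numerical}
Let $\pbf=k\wbf+\pbf_1$ be a reduction at $u$.
\begin{enumerate}
\item We have $\rho/\gamma<\rho_0/\gamma_0$ and $\tau/\gamma<\tau_0/\gamma_0$. Each entry of $\pbf$ is at least the corresponding entry of $\wbf$ and of $\pbf_1$. In particular $\rho,\tau>0$, and if $\pbf$ is small then so are $\wbf$ and $\pbf_1$.
\item If $\tau-u\rho<u$ and $\rho_1\leq0$, then $\tau_1\leq0$. If $\tau-u\rho>-u$ and $\tau_1\leq0$, then $\rho_1\leq0$.
\item If $\pbf$ is small and $\rho_1,\tau_1\leq0$, then $\pbf_1=(0,1,0)$ and $2\pbf$ is large.
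\item If $\pbf$ is small, $u\geq1$, and $\tau-u\rho>-u$, then $\chi(\pbf_1)\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\nu$ be the common value of $\nu_u$ on the three classes.

(1) We have $\tau/\gamma-\tau_0/\gamma_0=u(\rho/\gamma-\rho_0/\gamma_0)$. If this were nonnegative, we would get $\rho\tau/\gamma^2\geq d+\gamma_0^{-2}>d+\gamma^{-2}$, contrary to $\pbf^2\geq-2$. If $\rho_1<0$, then $k>|\rho_1|$ by Lemma~\ref{pairing}(2), so $\rho=k\rho_0-|\rho_1|\geq\rho_0$. The same argument applies to $\tau$, and the remaining comparisons are clear.

(2) For the first claim, suppose $\tau_1>0$. Then $0<\tau_1\leq\nu\gamma_1$ and $u>\nu\gamma$. Thus
$$d\gamma_0^2+1=\rho_0(u\rho_0+\nu\gamma_0)>\rho_0\nu(\gamma+\gamma_0),\qquad\mbox{so}\qquad\tau_1\rho_0<\frac{\gamma_1(d\gamma_0^2+1)}{\gamma+\gamma_0}.$$
Since $\gamma>\gamma_0$, the fraction is less than $d\gamma_0\gamma_1$. By \eqref{k} we get $k>d\gamma_0\gamma_1$, and hence $\gamma=k\gamma_0+\gamma_1>\gamma_1(d\gamma_0^2+1)$. Now the fraction is less than $1$, a contradiction.

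For the second claim, $u\rho_1\leq-\nu\gamma_1<u\gamma_1/\gamma<u$.

(3) Using \eqref{k} and $\pbf^2=\pbf_1^2$ we find
\begin{align*}
k&=2d\gamma_0\gamma_1+|\rho_1|\tau_0+|\tau_1|\rho_0,\\
\rho&=2d\gamma_0\gamma_1\rho_0+d\gamma_0^2|\rho_1|+|\tau_1|\rho_0^2,\\
\rho\tau&=d(\gamma^2-\gamma_1^2)+\rho_1\tau_1\geq dk(k+2).
\end{align*}
If $\pbf_1\neq(0,1,0)$, then $k,\rho\geq2d+1$, and $\pbf$ is large because $\gamma>k$. In every case $k,\rho\geq2d$, so $2\pbf$ is large.

(4) If $\tau_1\leq0$, apply (2) and (3). Otherwise suppose $-\rho_1>\tau_1>0$. Then $\nu>0$, so $\tau_0>u\rho_0\geq\rho_0$. By \eqref{k},
$$k\geq2d+|\rho_1|(\rho_0+1)-(|\rho_1|-1)\rho_0\geq2d+1+|\rho_1|\geq2d+3.$$
Hence $\rho\geq(2d+1)\rho_0$, $\gamma>2d+3$, and $\tau\geq(2d+3)\tau_0$. As $\rho_0\tau_0>d$, the class $\pbf$ is large.
\end{proof}

\subsection{General stable objects}
We begin with spherical classes.

\begin{lem}\label{spherical}
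Let $\pbf$ be a small spherical class with positive entries. Then $M^{st}_u(\pbf)\neq\emptyset$ for all positive $u\neq1$. Call $\pbf$ \emph{special} if $M^{st}_1(\pbf)=\emptyset$. In that case $\pbf=\chi(\wbf)\wbf-\obf$, where $\wbf$ is a small spherical class with positive entries which is not special.
\end{lem}
\begin{proof}
Suppose $M^{st}_u(\pbf)=\emptyset$, take $W$ as in Proposition~\ref{exist}, and put $k=-(\pbf,\wbf)$. A spherical class with $\rho_0<0\leq\gamma_0$ pairs positively with $\pbf$. So $\wbf$ has positive entries, by \eqref{factor}.

Let $P$ be stable of class $\pbf$ on one side of the wall. One of $\Hom(W,P)$ and $\Hom(P,W)$ vanishes, so the other has dimension at least $k$. Hence the spherical class $\pbf_1=\pbf-k\wbf$ is the class of a $u$-semistable object. Since $(\pbf_1,\wbf)>0$, Lemma~\ref{pairing}(1) gives $\rho_1,\tau_1<0$. Lemma~\ref{numerical}(3) rules out $\gamma_1\geq1$. By \eqref{factor} we get $u=1$, $\pbf_1=-\obf$, and $k=\chi(\wbf)\geq2$. The entries of $\wbf$ are then at most those of $\pbf$.
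\end{proof}

Say that $\pbf$ is \emph{tame} at $u$ if $\max(\rho,\tau)\geq0$, and if moreover $\chi(\pbf)\geq0$ in case $u=1$.

\begin{lem}\label{step}
Let $\pbf$ be primitive and tame at $u>0$, with $\pbf^2\geq0$ and $M^{st}_u(\pbf)=\emptyset$. Then there is a reduction $\pbf=k\wbf+\pbf_1$ at $u$ with $M^{st}_u(\wbf)\neq\emptyset$. If $\pbf_1$ is also tame at $u$, then $M^{st}_u(\pbf_1)\neq\emptyset$, so that Lemma~\ref{universal} applies.
\end{lem}
\begin{proof}
By Lemma~\ref{pairing}(2) and \eqref{factor}, a tame class pairs nonnegatively with every $u$-stable spherical object of negative rank and the same phase. So the object $W$ of Proposition~\ref{exist} has positive rank and gives a reduction. Any other stable spherical object of this phase pairs nonnegatively with $\wbf$, and so has negative rank. As $(\pbf_1,\wbf)>0$, the last claim follows from Proposition~\ref{exist}.
\end{proof}

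The class $(0,1,0)$ is tame at every $u$ and has no reduction. So for each $u>0$ its general $u$-stable object is a line bundle $L$ on a general curve $C\in|H|$, with $H^*(L)=0$. Below, the letter $L$ always denotes such a sheaf. Note that $h^1(L\otimes\Ical_z)$ equals $1$ for $z\in C$ and $0$ otherwise.

\begin{prop}\label{general}
Let $\pbf$ be a small class with positive entries. Let $u>1$ satisfy $|\tau-u\rho|<u$ and $M^{st}_u(\pbf)\neq\emptyset$. Then a general $P\in M^{st}_u(\pbf)$ is a sheaf. There is a curve $C\in|H|$, different from any curve fixed in advance, such that the following hold for all but finitely many $z\in S$.
\begin{enumerate}
\item If $z\notin C$, then $P$ is locally free and globally generated at $z$.
\item If $z\in C$, then $\dim P(z)\leq\rho+1$, and the image of $H^0(P)\to P(z)$ has codimension at most one.
\item If $\nu_u(\pbf)\leq0$, then $P$ is torsion free. If $\nu_u(\pbf)\geq0$, then $P$ is globally generated at $z$.
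\end{enumerate}
\end{prop}
\begin{proof}
Call an object $P$ \emph{generated} if $H^1(P\otimes\Ical_z)=0$ for all but finitely many $z$. For a sheaf, the cokernel of $H^0(P)\to P(z)$ embeds in this group. We first prove two claims about a general $P\in M^{st}_u(\pbf)$, where $\pbf$ is any small primitive class with $\gamma\geq1$. Both are proved by induction on $\gamma$.

\medskip
\noindent\emph{Claim A. Suppose $\rho>0$, $u>1$, and $\tau-u\rho<u$. Then $P$ is an iterated extension of torsion free sheaves and at most one sheaf $L$. The latter occurs only if $\nu_u(\pbf)>0$ and $2\pbf$ is large.}

If $M^{st}_{u'}(\pbf)\neq\emptyset$ for all $u'>u$, then $P$ is Gieseker stable. By Lemma~\ref{spherical} this covers spherical $\pbf$. Otherwise let $u'>u$ be least with $M^{st}_{u'}(\pbf)=\emptyset$, and take the reduction $\pbf=k\wbf+\pbf_1$ of Lemma~\ref{step}. We have $\tau-u'\rho<u'$. By Lemma~\ref{numerical}(2),(3), either $\rho_1>0$, or $\pbf_1=(0,1,0)$ and $2\pbf$ is large.

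In both cases $\pbf_1$ is tame. So $P$ is an extension of $W^{\oplus k}$ and a general $P_1\in M^{st}_{u'}(\pbf_1)$. Here $W$ is torsion free by the spherical case. Moreover
\begin{equation}\label{inherit}
\tau_1-u'\rho_1=\frac{\gamma_1}{\gamma}(\tau-u'\rho),
\end{equation}
so either $P_1=L$ or the induction hypothesis applies to $P_1$. Since $\nu_{u'}(\pbf_1)<\nu_u(\pbf)$, the claim follows.

\medskip
\noindent\emph{Claim B. Suppose $\tau>0$, $u>0$, and $\tau-u\rho>-u$. If $u>1$, suppose also that $\chi(\pbf)\geq0$ and that $\pbf$ is not special. Then $P$ is an iterated extension of generated objects and at most one sheaf $L$. The latter occurs only if $\nu_u(\pbf)<0$ and $2\pbf$ is large.}

Suppose first that $M^{st}_{u'}(\pbf)\neq\emptyset$ for all $0<u'<u$. Then $P$ is $0$-semistable. By Lemma~\ref{twist}, the objects $\Ical_z^\vee[1]$ are $0$-stable of the same phase, and only finitely many of them are stable factors of $P$. As $\Hom(P,\Ical_z^\vee[1])=H^1(P\otimes\Ical_z)^*$, the object $P$ is generated. By Lemma~\ref{spherical} this covers spherical $\pbf$.

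Otherwise let $u'<u$ be greatest with $M^{st}_{u'}(\pbf)=\emptyset$. The class $\pbf$ is tame at $u'$, so Lemma~\ref{step} gives a reduction $\pbf=k\wbf+\pbf_1$. Then $\rho\geq1$, and hence $\tau-u''\rho>-u''$ for all $0<u''\leq u$. By Lemma~\ref{numerical}, either $\tau_1>0$, or $\pbf_1=(0,1,0)$ and $2\pbf$ is large. The same lemma gives $\chi(\pbf_1)\geq0$ if $u'\geq1$. So $\pbf_1$ is tame, and $P$ is an extension of $W^{\oplus k}$ and a general $P_1\in M^{st}_{u'}(\pbf_1)$. By \eqref{inherit}, either $P_1=L$ or the induction hypothesis applies to $P_1$. Note that $\nu_{u'}(\pbf_1)>\nu_u(\pbf)$.

It remains to see that $W$ is generated. This follows from Lemma~\ref{spherical} and the $0$-semistability argument above, unless $u'>1$ and $\wbf=\chi(\wbf')\wbf'-\obf$ is special. In that case
$$-k=(\pbf,\wbf)=\chi(\wbf')(\pbf,\wbf')+\chi(\pbf).$$
Thus $(\pbf,\wbf')<0$, and the reflection of $\pbf$ in $\wbf'$ has Euler characteristic $-k<0$. We also have
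$$\nu_{u'}(\wbf')<\nu_{u'}(\wbf)=\nu_{u'}(\pbf)\qquad\mbox{and}\qquad\nu_1(\wbf')=\nu_1(\wbf)>\nu_1(\pbf),$$
the last inequality by Lemma~\ref{numerical}(1). So $\wbf'$ gives a reduction of $\pbf$ at some $u''\in(1,u')$. This contradicts Lemma~\ref{numerical}(4), and Claim B is proved.

\medskip
Now let $\pbf$ be as in the proposition. If it is primitive and not special, the result follows from the two claims, because $\dim P(z)$ and $h^1(P\otimes\Ical_z)$ are subadditive in extensions. A sheaf $L$ occurs in at most one of the claims, and we let $C$ be its support.

If $\pbf$ is special, then $P$ is torsion free by Claim A. Lemmas~\ref{spherical} and~\ref{universal} give a triangle $W^{\oplus k}\to P\to\Ocal_S[1]$; the other extension is not a sheaf. So $P$ is a quotient of the generated sheaf $W^{\oplus k}$.

Finally, let $\pbf=j\pbf'$ with $j\geq2$ and $\pbf'$ primitive. Then $\pbf^2>0$, and $M^{st}_u(\pbf')\neq\emptyset$ by Proposition~\ref{exist}. Since $2\pbf'$ is small, a general $P'\in M^{st}_u(\pbf')$ is a generated torsion free sheaf. For generic $u'$ near $u$ the space $M_{u'}(\pbf)$ is irreducible, so the polystable object $P'^{\oplus j}$ is a limit of objects in $M^{st}_u(\pbf)$. Being a generated torsion free sheaf is an open condition, so it holds for $P$.
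\end{proof}

\begin{rem}\label{noreduction}
Suppose $\pbf$ has positive entries, $\pbf^2>0$, and $\pbf$ has no reduction at any $u$. Then $M^{st}_u(\pbf)\neq\emptyset$ for all $u>0$, by Lemma~\ref{step} and Theorem~\ref{BM}(2). So the general object is Gieseker stable and $0$-semistable. The conclusions of Proposition~\ref{general} then hold whether or not $\pbf$ is small.
\end{rem}

\subsection{The Brill-Noether loci}\label{loci}
To $(r,t)\in\Rcal$ we attach a number $u\geq1$ and a decomposition $\vbf=\abf+\bbf$ in $\Hcal_u(\vbf)$, as follows.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|c|}
\hline
&\vbf&u&\abf&\bbf\\
\hline
t\leq mr&\vbf_H&mr/t&(s+1,m-c,r)&(-s,c,-r)\\
\hline
t>mr&\vbf_M&t/(mr)&(r,c,s)&(-r,m-c,-s-1)\\
\hline
\end{array}$$
The isometry $T_*$ takes the two summands in the first row to those in the second, in the opposite order. The rank of $\abf$ is the rank of the pair. The only pair with $c=0$ is $(1,m)$. It is also the only pair with $u=1$, and then $\bbf$ is the class of $\Ocal_S[1]$.

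For $(r,t)\neq(1,m)$ we define a locus in $M(\vbf)$, which is $\hilb$ or $M$, by
$$\BN_{r,t}:=\overline{\{E\in M(\vbf)\;|\;\Hom(A,E)\neq0\mbox{ for some }A\in M^{st}_u(\abf)\}}.$$
We also put $\BN_{1,m}:=\{E\in M\;|\;h^0(E)\neq0\}$. Let $\bbf^*$ be obtained from $\bbf$ by negating the outer entries. It is the class of $B^\vee[1]$ when $B$ has class $\bbf$.

\begin{lem}\label{range}
If $\min(r,s+1)\leq2d$, or if $m<m_0$, then $\abf$ and $\bbf^*$ are small.
\end{lem}
\begin{proof}
Both classes have rank at most $\min(r,s+1)$, which settles the first case. For the second, note that one class has $(\gamma,\rho\tau)=(c,rs)$ and the other has $(\gamma,\rho\tau)=(m-c,r(s+1))$.

If the former is large, then $c\geq2d+2$ and $d(m-c)^2+1\geq rs\geq d(2d+1)(2d+3)$. So $m-c\geq2d+2$ and $m\geq4d+4\geq m_0$.

If the latter is large, then $m-c\geq2d+2$ and $s\geq2d$. Hence
$$dc^2+1\geq rs\geq\frac{2d}{2d+1}\,r(s+1)\geq2d^2(2d+3).$$
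This gives $c\geq3$ if $d=1$, and $c\geq2d+2$ if $d\geq2$. Again $m\geq m_0$.
\end{proof}

\begin{prop}\label{sheaf}
Let $(r,t)\neq(1,m)$, and suppose $M^{st}_u(\abf)$ and $M^{st}_u(\bbf)$ are nonempty. Assume that $\abf$ and $\bbf^*$ are both small, or that both are as in Remark~\ref{noreduction}. Then for general $A\in M^{st}_u(\abf)$ and $B\in M^{st}_u(\bbf)$ there is a non-split extension
$$A\to E\to B$$
such that $E$ is $u'$-stable for every $u'>u$. In particular $E\in\BN_{r,t}$.
\end{prop}
\begin{proof}
We have $\nu_u(\abf)=\nu_u(\vbf)=-\nu_u(\bbf^*)$, and $\nu_u(\vbf)$ equals $-u/m$ or $-1/m$. Both $\abf$ and $\bbf^*$ have $\gamma<m$, so they satisfy $|\tau-u\rho|<u$. Thus the conclusions of Proposition~\ref{general} hold for $A$, and also for $G:=B^\vee[1]$ if $s\geq1$. In particular $A$ is torsion free. We first find an extension $E$ which is a sheaf, and which is torsion free if $\vbf=\vbf_H$.

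Suppose $s=0$, so that $\vbf=\vbf_H$. A class of rank zero is tame at all $u'>1$ and has no reduction. Hence $B$ is Gieseker stable, and so is a line bundle on a general curve $D\in|cH|$. We may assume $A$ is locally free along $D$. Then $\mathcal{E}xt^1(B,A)$ is a line bundle on $D$, whose space of sections is $\Ext^1(B,A)\neq0$. A nonzero class gives a sheaf $E$ which is locally free at the general point of $D$. Its torsion embeds in $B$, and therefore vanishes.

Suppose $s\geq1$. An element $\phi\in H^0(G)\otimes H^0(A)$ gives a morphism $G^\vee\to A$, whose cone $E\in\Acal_0$ is an extension of $B$ by $A$. Let $z$ be a point at which $A$ is locally free and
$$\phi(z):G(z)^*\to A(z)$$
is injective. The derived fibre of $E$ at $z$ is concentrated in degree zero, so $E$ is a locally free sheaf near $z$. For general $\phi$ this holds at a general point. As $\Hcal^{-1}(E)$ is torsion free, $E$ is a sheaf.

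If moreover $\vbf=\vbf_H$, then $G$ and $A$ have ranks $s$ and $s+1$. Let $C_G\neq C_A$ be their curves from Proposition~\ref{general}. We check that for general $\phi$ the map $\phi(z)$ is injective outside a finite set.
\begin{itemize}
\item Away from the two curves and finitely many points, both sheaves are locally free and globally generated. The non-injective maps have codimension two in $\Hom(\C^s,\C^{s+1})$.
\item At a general point of $C_A$, the sections of $G$ span $G(z)\cong\C^s$, and those of $A$ span a space of dimension at least $s$.
\item At a general point of $C_G$, both sheaves are globally generated, since $\nu_u(\bbf^*)>0$. Moreover $\dim G(z)\leq s+1=\dim A(z)$.
\end{itemize}
So $E$ is locally free outside a finite set. Being $u$-semistable of finite slope, it has no zero-dimensional subsheaf. Thus $E$ is torsion free.

Finally we prove stability. The only proper subobject of $E$ of the same phase at $u$ is $A$, and $\nu_{u'}(\abf)<\nu_{u'}(\vbf)$ for $u'>u$. So $E$ is stable just above $u$. Suppose it first ceases to be stable at $u'>u$. Then it has a subobject $E'$ in $\Acal_0$, of class $(\rho',\gamma',\tau')$ with $0<\gamma'<m$, whose slope equals that of $E$ at $u'$ and is smaller just below $u'$. This means that $\rho'/\gamma'<\mathrm{rk}(E)/m$. But $E'$ is a sheaf, because $E$ is one. If $\mathrm{rk}(E)=0$, we get $\rho'<0$. If $\mathrm{rk}(E)=1$, then $E'$ is a torsion sheaf with a nonzero map to $E$. Both are impossible.
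\end{proof}

\section{Wall-crossing for $\hilb$ and $M$}

Let $\theta$ be the Mukai homomorphism for $(1,0,1-n)$. Put $\tilde H=\theta(0,-1,0)$ and $\delta=\theta(-1,0,1-n)$.

\begin{thm}\cite[Theorems 5.7, 12.1, 12.3 and Proposition 13.1]{BM14b}\label{cone}
We have $\Mov(\hilb)=\langle\tilde H,\tilde H-\frac1m\delta\rangle$. For $\vbf=(1,0,1-n)$, the walls in its interior are the interior rays orthogonal to a class $\abf$ with $\abf^2\geq-2$ and $0<(\abf,\vbf)\leq\vbf^2/2$. They are flopping walls, and the chambers are the ample cones of the birational models.
\end{thm}

\begin{prop}\label{walls}
The interior walls are the rays through $\tilde H-\Gamma\delta$ with
$$\Gamma=\frac{2dt}{2dmt+r},\qquad(r,t)\in\Rcal.$$
Each arises from exactly one pair in $\Rcal$ with $\gcd(r,t)=1$.
\end{prop}
\begin{proof}
Tensoring by $\Ocal_S(m)$ and applying $T$ takes $(1,0,1-n)$ to $\vbf_M$. It takes $\theta^{-1}(\tilde H-\Gamma\delta)$ to $(2dm(1-m\Gamma),m\Gamma-1,-\Gamma)$. For an arbitrary class $\abf=(r,c,s)$ put $t=ms+c$, without assuming $0\leq c<m$ for now. The map $\abf\mapsto(r,t)$ is surjective onto $\Z^2$, with kernel $\Z\vbf_M$. Orthogonality to $\abf$ reads $r\Gamma=2dt(1-m\Gamma)$. This gives the formula for $\Gamma$, and the ray is interior if and only if $rt>0$.

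By Theorem~\ref{cone}, the walls therefore come from the decompositions $\vbf_M=\abf+\bbf$ with $r,t>0$ and
\begin{equation}\label{decomp}
\abf^2\geq-2,\qquad\bbf^2\geq-2,\qquad(\abf,\vbf_M)>0,\qquad(\bbf,\vbf_M)>0.
\end{equation}
The first two conditions are the inequalities defining $\Rcal$. The last two read
$$-2dmc<r<2dm(m-c).$$
We claim that, given the first two, they are equivalent to $0\leq c<m$. They clearly imply $c<m$. If $c<0$, then $r>2dm|c|$ and $ms>|c|$, so $rs>2dc^2\geq dc^2+1$, which is excluded. Conversely, if $0<c<m$, then $s\geq0$ and $r\leq2d(m-c)^2<2dm(m-c)$. If $c=0$, then $r=s=1$. This proves the claim, so the decompositions \eqref{decomp} correspond to the elements of $\Rcal$.

Suppose $j$ divides $r$ and $t$. Then $\abf'=(\abf+i\vbf_M)/j$ is integral for some $0\leq i<j$, and $\vbf_M-\abf'=(\bbf+(j-1-i)\vbf_M)/j$. These two classes again satisfy \eqref{decomp}. Hence $(r/j,t/j)\in\Rcal$.
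\end{proof}

For any $\abf=(r,c,s)$ and $\bbf=\vbf_M-\abf$, a direct computation gives
\begin{equation}\label{disc}
(\abf,\bbf)=2dc(m-c)+r(2s+1),\qquad(\abf,\bbf)^2-\abf^2\bbf^2=r(r+4dmt).
\end{equation}

We now realize the chambers by stability conditions. The plane spanned by $\vbf_H$ and $(1,0,u)$ corresponds to the slope $t/r=m/u$. So as $u$ decreases from $\infty$ to $0$, the orthogonal ray sweeps out the interior of the movable cone once. By~\cite[Theorems 1.2 and 10.2]{BM14b}, the spaces $M_u(\vbf_H)$ run through the models of all chambers,
$$\hilb=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_{N-1}.$$

Let $\vbf=\vbf_H$ and $u>0$, or let $\vbf=\vbf_M$ and $u>1$. Then every $u$-stable object with class $\fbf\in\Hcal_u(\vbf)$ satisfies
\begin{equation}\label{positive}
(\fbf,\vbf)>0.
\end{equation}
If $\fbf^2\geq0$, this holds because $\fbf$ and $\vbf$ lie in the same half of the positive cone. If $\fbf$ is spherical, it follows from Lemma~\ref{pairing}(2), \eqref{factor}, and $(\vbf_H,-\obf)=1$. So none of these walls is totally semistable, and each flop is the identity on the objects that are stable on its wall.

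By Lemma~\ref{twist}, $T$ induces isomorphisms
\begin{equation}\label{T}
M_u(\vbf_H)\cong M_{1/u}(\vbf_M)\qquad\mbox{for generic }0<u<1.
\end{equation}
No shift is needed, since $T$ takes the general $\Ical_\xi(m)$ to a sheaf. In particular $X_{N-1}=M$, and we may study the flop of $(r,t)$ using the data $\vbf,u,\abf,\bbf$ of Section~\ref{loci}.

\begin{defn}\label{essential}
A pair $(r,t)\in\Rcal$ is \emph{essential} if both classes $\pbf\in\{\abf,\bbf\}$ satisfy the following conditions:
\begin{itemize}
\item if $\pbf^2=0$, then $\pbf$ is primitive;
\item $(\pbf,\wbf)\geq0$ for all spherical $\wbf\in\Hcal_u(\vbf)$ with $0<(\wbf,\vbf)<(\pbf,\vbf)$.
\end{itemize}
\end{defn}

Only finitely many $\wbf$ have to be tested. In Theorem~\ref{QS}, for instance, the pairs that are not coprime are $(2,2)$ and $(2,4)$. The first is essential and accounts for the reducible exceptional locus found in~\cite{QS22a}. The second is not essential.

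\begin{prop}\label{components}
A pair is essential if and only if there are $u$-stable objects of both classes $\abf$ and $\bbf$. On either side of a flop, the irreducible components of the exceptional locus are in bijection with the essential pairs of its slope. The component of $(r,t)$ is the closure of the set of non-split extensions
$$A\to E\to B\quad\mbox{(above $u$)},\qquad B\to E\to A\quad\mbox{(below $u$)},$$
with $A\in M^{st}_u(\abf)$ and $B\in M^{st}_u(\bbf)$. It has codimension $k_{r,t}$, and it is generically a $\Pbb^{k_{r,t}}$-bundle, in the \'etale topology, over $M^{st}_u(\abf)\times M^{st}_u(\bbf)$.
\end{prop}
\begin{proof}
By Theorem~\ref{BM}(1) and \eqref{positive}, a class $\wbf$ as in Definition~\ref{essential} is the class of a $u$-semistable object. Its stable factors have smaller pairing with $\vbf$ than $\pbf$ has. So they pair nonnegatively with any stable object of class $\pbf$. Together with Theorem~\ref{BM}(1), this shows that the existence of stable objects implies essentiality. The converse follows from Proposition~\ref{exist} and \eqref{positive}, and from Lemma~\ref{twist} for the class $-\obf$.

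Let $X$ be the model just above $u$; the other side is symmetric. Let $\pi:X\to\overline X$ be the contraction, which contracts exactly the curves of $S$-equivalent objects~\cite[Theorem 1.4]{BM14a}. Its exceptional locus lies in the closed set $Y$ of strictly $u$-semistable objects.

For an essential pair, $\dim\Ext^1(B,A)=k_{r,t}+1\geq3$ by \eqref{disc}. A non-split extension $E$ lies in $X$, and it determines $A$, $B$, and the extension class up to a scalar. We get an injective map from a $\Pbb^{k_{r,t}}$-bundle to $Y$, and $\pi$ contracts its fibres. The closure $Z_{r,t}$ of the image has codimension $k_{r,t}$. The $S$-equivalence classes of direct sums of semistable objects of classes $\abf$ and $\bbf$ form a closed set, by properness of the moduli spaces. So the stable factors of every object in $Z_{r,t}$ can be grouped into the classes $\abf$ and $\bbf$. Hence no $Z_{r,t}$ contains another.

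It remains to show that the general object $E$ of an irreducible component $Z$ of $Y$ has only two stable factors. Let $\fbf_1,\ldots,\fbf_l$ be the classes of the successive factors in a Jordan-H\"older filtration of $E$, and put $e_i=(\fbf_i,\vbf-\fbf_i)$.

First, $e_i\geq3$. Indeed, both $\fbf_i$ and $\vbf-\fbf_i$ pair positively with $\vbf$. If one of them, say $\fbf$, has negative square, then $e_i=(\fbf,\vbf)-\fbf^2\geq3$. Otherwise $e_i\geq0$, and $e_i^2\geq5$ by \eqref{disc}.

Second, $\pi$ is semismall~\cite[Lemma 2.11]{Kal06}, and $\dim\pi(Z)\leq\sum(\fbf_i^2+2)$. Therefore
$$2\codim Z\geq\vbf^2+2-\sum_{i=1}^l(\fbf_i^2+2)=\sum_{i=1}^le_i+2-2l.$$

Third, let $F\in M^{st}_u(\fbf_1)$ and $E'\in X$. Just above $u$ the phase of $F$ is smaller than that of $E'$, so $\Hom(E',F)=0$. Thus $\Ext^i(F,E')=0$ for $i\neq0,1$. It follows that the locus in $M^{st}_u(\fbf_1)\times X$ where $\Hom(F,E')\neq0$ is locally determinantal, of codimension at most $(\fbf_1,\vbf)+1$ at each of its points. It projects to $Y$ with finite fibres, and its image contains $E$. As $E$ lies on no other component of $Y$, we get $\codim Z\leq e_1-1$. The dual argument gives $\codim Z\leq e_l-1$.

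Combining these inequalities yields $3(l-2)\leq\sum_{i=2}^{l-1}e_i\leq2(l-2)$. Hence $l=2$.
\end{proof}

For an essential pair belonging to the flop $X_{i-1}\dashrightarrow X_i$, denote the two components by $Z^-_{r,t}\subset X_{i-1}$ and $Z^+_{r,t}\subset X_i$. A subvariety of one model is a \emph{strict transform} from another model if the birational map between them is an isomorphism near its general point.

\begin{lem}\label{survive}
The map $X_i\dashrightarrow X_j$ is an isomorphism near $E\in X_i$ if and only if $E$ is stable on all walls between the two chambers.
\end{lem}
\begin{proof}
The `if' part is openness of stability. Conversely, suppose the map is defined at $E$. An ample class of an intermediate model $X_l$ is a positive combination of ample classes of $X_i$ and $X_j$, so a multiple of it has no base point at $E$. Hence $X_i\dashrightarrow X_l$ is defined at $E$. It is an isomorphism near $E$, because the canonical bundles are trivial. So each successive flop is defined at the image of $E$. A flop is undefined along the curves it contracts, and by Proposition~\ref{components} these cover the strictly semistable locus.
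\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $\Pic(S)=\Z[H]$ with $H^2=2d$, and let $m\geq1$.
\begin{enumerate}
\item There are exactly $N=N(d,m)$ birational models of $M$ up to isomorphism. They form a chain of flops
$$\hilb=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_{N-1}=M,$$
indexed by the coprime pairs in $\Rcal$ in order of increasing $t/r$.
\item The irreducible components of the exceptional loci are the varieties $Z^\pm_{r,t}$, for the essential pairs $(r,t)$. Each has codimension $k_{r,t}$ and is generically a $\Pbb^{k_{r,t}}$-bundle over $M^{st}_u(\abf)\times M^{st}_u(\bbf)$.
\item Let $(r,t)$ be essential, and suppose that $m<m_0$ or $\min(r,s+1)\leq2d$. If $t<mr$, then $Z^-_{r,t}$ is the strict transform of a component of $\BN_{r,t}\subset\hilb$. If $t\geq mr$, then $Z^+_{r,t}$ is the strict transform of a component of $\BN_{r,t}\subset M$.
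\item If $m\geq m_0$, then
$$(r,t)=\big(2d^2+3d,\;(2d+1)m-2d-2\big)$$
is an essential pair of rank $2d+1$. Neither $Z^-_{r,t}$ nor $Z^+_{r,t}$ is a strict transform from $\hilb$ or from $M$.
\item For fixed $d$ and $m\to\infty$, the conclusion of (3) holds for all but a proportion $O(1/\log m)$ of the essential pairs.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Proposition~\ref{walls} there are $N$ chambers. Exactly one boundary ray of the movable cone is isotropic. So birational automorphisms fix both rays, and act trivially on the N\'eron-Severi group. Distinct chambers therefore give non-isomorphic models.

\medskip
\noindent(2) This is Proposition~\ref{components}.

\medskip
\noindent(3) Suppose $(r,t)\neq(1,m)$. The component $Z$ in question is the one lying in the model $X$ just above $u$. Let $V$ be the largest open set on which $X\dashrightarrow M(\vbf)$ is an isomorphism onto its image. By Lemma~\ref{range}, Proposition~\ref{sheaf}, and Lemma~\ref{survive}, $Z$ meets $V$. The objects of $V$ are $u$-semistable, so $\BN_{r,t}\cap V$ lies in the exceptional locus. It also contains $Z\cap V$, which is therefore one of its irreducible components.

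The component $Z^+_{1,m}$ has codimension two. Every pair with $t>mr$ has $c,s\geq1$, and hence $k_{r,t}\geq4$. So the general point of $Z^+_{1,m}$ avoids all later exceptional loci. Since $T(\Ocal_S[1])=\Ocal_S$, the argument just given and \eqref{T} identify its strict transform with a component of $\BN_{1,m}$.

\medskip
\noindent(4) Here $s=2d$ and $m-c=2d+2$. The assumption $m\geq m_0$ says that $c\geq2d+2$ or $(d,c)=(1,3)$. We have $t<mr$, and
$$\abf=(2d+1,\,2d+2,\,2d^2+3d),\qquad\bbf^*=(2d,\,c,\,2d^2+3d).$$
Thus $\abf^2=2d$ and $\bbf^2=2d(c^2-4d^2-6d)\geq-2$, so $(r,t)\in\Rcal$. Put $\nu=r/t\in(0,1)$. Then $u=m\nu$, and $\nu_u(\abf)=-\nu=-\nu_u(\bbf^*)$. From $-1<\nu_u(\abf)<0$ we get $d<u<d+2$.

We first determine the general $u$-stable object of class $\abf$. In any reduction of $\abf$, Lemma~\ref{numerical}(1) gives $\rho_0/\gamma_0>\frac{2d+1}{2d+2}$ and $\tau_0/\gamma_0>d$. As $\gamma_0\leq2d+1$, we get $\rho_0\geq\gamma_0$ and $\tau_0\geq d\gamma_0+1$. Since $\rho_0\tau_0=d\gamma_0^2+1$, this forces $\wbf=(1,1,d+1)=\vbf(\Ocal_S(1))$. So the only reduction is
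$$\abf=(2d+1)(1,1,d+1)+(0,1,-1),$$
and it occurs at $d+2>u$. By Lemma~\ref{step}, $M^{st}_u(\abf)\neq\emptyset$, and its general member fits into an exact sequence in $\Acal_0$
\begin{equation}\label{torsion}
0\to K\to A\to\Ocal_S(1)^{\oplus(2d+1)}\to0,\qquad\vbf(K)=(0,1,-1).
\end{equation}

Next we show that $M^{st}_u(\bbf^*)\neq\emptyset$. If $(d,c)=(1,3)$, this is Lemma~\ref{spherical}. Otherwise $\bbf^2>0$, and it suffices to rule out a reduction of $\bbf^*$ at $u$. In such a reduction $\rho_0\leq2d$ and $\tau_0=u\rho_0+\nu\gamma_0>d\rho_0$. Thus $d\gamma_0^2+1\geq d\rho_0^2+\rho_0$. So either $\gamma_0>\rho_0$ or $\wbf=(1,1,d+1)$. In the first case we use $2du=r-\nu c$ to get
\begin{align*}
(\bbf^*,\wbf)&=2d(c-\nu)\gamma_0-(2r-\nu c)\rho_0\\
&\geq2d(c-\nu)+2d(c-2d-3)\rho_0\;\geq\;2d(c-\nu-\rho_0)\;>\;0,
\end{align*}
a contradiction. In the second case $(\bbf^*,\wbf)=d(2c-4d-5)$ is negative only for $m=4d+4$. The equation $\nu_u(\wbf)=\nu$ then reads $(d+1)t=(4d+5)r$, which is impossible modulo $d+1$. By duality and Proposition~\ref{components}, the pair is essential.

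By Lemma~\ref{survive}, $Z^-_{r,t}$ is not a strict transform from $M$, and $Z^+_{r,t}$ is not one from $\hilb$. We rule out the other two possibilities.

The general $E\in Z^-_{r,t}$ contains $A$, and hence the rank zero object $K$ of \eqref{torsion}, as a subobject in $\Acal_0$. So $E$ is not a torsion free sheaf. By Lemma~\ref{survive}, $Z^-_{r,t}$ is not a strict transform from $\hilb$.

The general $E\in Z^+_{r,t}$ has a subobject $B$ of rank $-2d$, so it is not a sheaf. Suppose it were $u'$-stable for all $0<u'<u$. Then $E$ and $\Ocal_S[1]$ are non-isomorphic $1$-stable objects of the same phase, so $R\Hom(\Ocal_S,E)=\C$. We get a triangle
$$\Ocal_S\to E\to T(E),$$
and $T(E)\in M$ by \eqref{T}. Then $E$ is a sheaf, a contradiction. So $Z^+_{r,t}$ is not a strict transform from $M$.

\medskip
\noindent(5) Suppose $\abf$ and $\bbf^*$ are both as in Remark~\ref{noreduction}. Then the pair is essential, and the proof of (3) applies to it. So (5) follows from Lemma~\ref{count} below.
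\end{proof}

\section{Appendix}

\subsection{Counting pairs}
\begin{lem}\label{count}
Fix $d$. There is a constant $\kappa>0$ such that $\#\Rcal\geq\kappa m^3\log m$ for large $m$. For all but $O(m^3)$ pairs in $\Rcal$, both $\abf$ and $\bbf^*$ have positive entries, positive square, and no reduction.
\end{lem}
\begin{proof}
The set $\Rcal$ contains all pairs with $m/3\leq c\leq2m/3$ and $r(s+1)\leq dm^2/9$. This gives the lower bound.

There are $O(m^3)$ pairs with $cs=0$. In either row of the table in Section~\ref{loci}, each of $\abf$ and $\bbf^*$ determines the pair. So it suffices to count the classes $\pbf$ with positive entries and $\gamma<m$ that have $\pbf^2\in\{0,-2\}$ or admit a reduction. The former have $\rho\tau\in\{d\gamma^2,d\gamma^2+1\}$, and there are $O(m^3)$ of them.

For a reduction by $\wbf$, put $i=\rho_0\gamma-\rho\gamma_0$ and $j=\tau_0\gamma-\tau\gamma_0$. These are positive by Lemma~\ref{numerical}(1), and
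$$0>\gamma_0(\pbf,\wbf)=i\tau_0+j\rho_0-2\gamma.$$
As $\wbf,\gamma,i,j$ determine $\pbf$, each $\wbf$ accounts for at most $4m^3/(d\gamma_0^2+1)$ classes. The number of $\wbf$ with a given $\gamma_0$ is the number of divisors of $d\gamma_0^2+1$, which is $O(\gamma_0^{1/2})$. Summing over $\gamma_0$ gives $O(m^3)$.
\end{proof}

\subsection{Walls in genus two}
For $d=1$ the formula in Theorem~\ref{intro} gives the following values.
$$\begin{array}{|c|ccccccc|}
\hline
m&1&2&3&4&5&6&7\\
\hline
N(1,m)&2&5&11&25&45&79&120\\
\hline
\end{array}$$
For example, when $m=4$ the set $\Rcal$ consists of the pairs with $1\leq r\leq r_{\max}(t)$, as below. The $24$ coprime pairs give the flops from $S^{[17]}$ to $M(0,4,-1)$.
$$\begin{array}{|c|ccccccccccc|}
\hline
t&1&2&3&4&5&6&7&9&10&14&18\\
\hline
r_{\max}(t)&10&5&2&1&2&2&1&1&1&1&1\\
\hline
\end{array}$$
When $m=7$, the pair in Theorem~\ref{main}(4) is $(5,17)$, with $\Gamma=\frac{34}{243}$. No other pair in $\Rcal$ has this slope. So the exceptional locus of this flop is irreducible, and it is generically a $\Pbb^{48}$-bundle over a fourfold. No point of it is seen in $S^{[50]}$ or in $M(0,7,-1)$.

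\subsection{Walls in rank two}
For $m=2$ the formula becomes
$$N(d,2)=2+\#\{(r,j)\in\Z_{>0}^2\;|\;rj\leq d+1\mbox{ and }\gcd(r,2j-1)=1\}.$$
For $d=1,\ldots,6$ this equals $5,7,10,12,15,17$, in agreement with~\cite{QS22b}.

\end{document}
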